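\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\Cell}{\mathcal C}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pass}{\vspace{0.3cm}\noindent}
\newcommand{\dimbox}{\dim_B}
\newcommand{\dimhaus}{\dim_H}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{Vol}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\title[Dimension of Poisson-Voronoi random series]{A short proof of the dimension formula for Poisson-Voronoi random series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calka and Demichel determined the box and Hausdorff dimensions of the graph of a series of pyramids erected on independent Poisson-Voronoi tessellations of $\R^D$. We give a short proof of their theorem, identical in all dimensions, in which no distribution attached to the cells has to be computed. The lower bound rests on two qualitative facts: the height of a layer of pyramids at a given point has a density, and its heights at two distant points are almost independent. Multiplying characteristic functions over the layers turns these facts into a bound on the density of the increments of the series. The upper bound only involves the two nuclei nearest to the origin. The same argument gives the Hausdorff dimension for a randomly perturbed cubic mesh, which these authors left open for $D\geqslant2$.
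\end{abstract}

\maketitle

\section*{Introduction}

\noindent The functions of Weierstrass and of Takagi-Knopp are both of the form
\[
\sum_{n=0}^{\infty}b^{-nh}g(b^nx),\qquad b>1,\quad 0<h\leqslant1,
\]
the pattern $g$ being a cosine or a sawtooth. H\"older regularity shows that their graphs have dimension at most $2-h$. A matching lower bound for the Hausdorff dimension is much harder to get: see \cite{shen} for the cosine with integer $b$, and \cite{liu} with its references for analytic periodic patterns and real $b$. Hunt \cite{hunt} had shown earlier that the problem becomes tractable when the terms receive independent random phases.

\pass Calka and Demichel \cite{CD} proposed to put the randomness in the partition which carries the pattern. Fix $D\geqslant1$, $\lambda>1$ and $\alpha,\beta>0$. Let $\X_n$, $n\geqslant0$, be independent homogeneous Poisson point processes in $\R^D$ with intensities $\lambda^{n\beta}$. The Voronoi cell $\Cell_c$ of a nucleus $c\in\X_n$ consists of the points which have $c$ as a nearest nucleus. Almost surely, these cells are bounded convex polytopes and form a locally finite tessellation (see Section 10.2 in \cite{SW}). On each of them one erects a pyramid of height one by setting
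\begin{equation}\label{eq:pyramid}
\Delta_n\bigl((1-t)c+tz\bigr)=1-t,\qquad c\in\X_n,\quad z\in\partial\Cell_c,\quad t\in[0,1].
\end{equation}
The series and its graph are
\[
F(x)=\sum_{n=0}^{\infty}\lambda^{-\frac{n\alpha}{D}}\Delta_n(x),\qquad
\Gamma=\bigl\{(x,F(x)):x\in[0,1]^D\bigr\}.
\]

\pass We write $\dimbox$ for the upper box-dimension and $\dimhaus$ for the Hausdorff dimension. The purpose of this note is to give a new proof of the main theorem of \cite{CD}.

\begin{theor}[Calka and Demichel]\label{theo:main}
For all $D\geqslant1$, $\lambda>1$ and $0<\alpha\leqslant\beta$, with probability one the function $F$ is continuous and
\[
\dimbox(\Gamma)=\dimhaus(\Gamma)=D+1-\frac{\alpha}{\beta}.
\]
\end{theor}

\noindent The further condition $\beta\leqslant1$ of \cite{CD} is only a normalization, since the model depends on the parameters through $\lambda^\alpha$ and $\lambda^\beta$.

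\pass The original proof is the only one we know of. It controls $F(x)-F(y)$ through a single layer $\Delta_n$, coarse enough for $x$ and $y$ to lie under the same face of a pyramid. The conditional density of the increment of this layer is calculated from the Mecke-Slivnyak formula and is bounded separately for $D=1$, $D=2$ and $D\geqslant3$. The points which are too close to the boundary of a face have to be removed at every small scale, and their volume has to be estimated. The upper bound requires one more calculation, for the mean slope of a face.

\pass All these steps are avoided here by looking at the layers whose cells are \emph{small} compared with $\|x-y\|$. For such a layer, $\Delta_n(x)$ and $\Delta_n(y)$ are nearly independent and each has a density. By the Riemann-Lebesgue lemma, the characteristic function of their difference is below a small constant at high frequencies. No rate of convergence is needed. Indeed, the number of layers to which this applies grows like the logarithm of the frequency, so that the product over the layers decays like a power.

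\pass Several ideas are borrowed. The general scheme, with mean oscillations for the upper bound and an energy integral for the lower bound, is that of \cite{CD}, and the passage from a bounded density of the increments to a finite energy is the one used by Hunt \cite{hunt}. Products of characteristic functions are a classical tool for random series \cite{kahane}. They have been applied to randomized Weierstrass functions by Romanowska \cite{rom} and by Lai, Lau and Zhang \cite{LLZ}, in models where the factors are explicit (cardinal sines and Bessel functions respectively). Obtaining a power decay by counting the small factors of a product is familiar from Bernoulli convolutions \cite{erdos}. The truncation in Lemma \ref{lem:fourier} is the usual way of proving mixing (compare Section 10.5 in \cite{SW}). Our contribution is the observation that, with the fine layers, qualitative information on the tessellation is enough for the lower bound.

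\pass Section \ref{sec:prelim} contains two lemmas on a single layer and their consequences for $F$. Theorem \ref{theo:main} is deduced in Section \ref{sec:proof}. Section \ref{sec:related}, which is not needed for that proof, deals with the perturbed cubic mesh of \cite{CD}.

\section{Preliminary results}\label{sec:prelim}

\subsection{Notations and a formula for the pyramids}

We denote by $B_r(x)$ the open Euclidean ball of center $x$ and radius $r$, by $\vol$ the Lebesgue measure, and we put $\kappa_D=\vol(B_1(0))$ and $\osc(f,A)=\sup_Af-\inf_Af$. The letter $C$ stands for finite deterministic constants which depend only on the model and on the exponents $p$ and $s$ used below. Set
\[
b=\lambda^{\frac{\beta}{D}}>1,\qquad h=\frac{\alpha}{\beta}\in(0,1],\qquad \X=\X_0,\qquad \Delta=\Delta_0.
\]
The random field $\Delta$ is stationary and takes its values in $[0,1]$. Since $b^n\X_n$ is distributed as $\X$,
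\begin{equation}\label{eq:scaling}
F=\sum_{n=0}^{\infty}b^{-nh}\Delta_n,\quad\text{where the $\Delta_n$ are independent and }\Delta_n\overset{\mathrm{law}}{=}\Delta(b^n\,\cdot).
\end{equation}
The pyramids vanish on the boundaries of the cells, so each $\Delta_n$ is continuous. The series converges uniformly, hence $F$ is continuous as well.

\pass For distinct nuclei $c,c'\in\X$, consider
\[
\ell_{c,c'}(x)=\frac{\|x-c'\|^2-\|x-c\|^2}{\|c-c'\|^2}.
\]
This is an affine function of $x$, equal to $1$ at $c$, whose gradient has norm $2/\|c-c'\|$. In particular $\ell_{c,c'}((1-t)c+tz)=1-t+t\,\ell_{c,c'}(z)$. If $z\in\partial\Cell_c$, the numbers $\ell_{c,c'}(z)$, $c'\neq c$, are non-negative and at least one of them is zero. Comparing with \eqref{eq:pyramid}, we get
\begin{equation}\label{eq:min}
\Delta(x)=\min_{c'\in\X\setminus\{c\}}\ell_{c,c'}(x),\qquad x\in\Cell_c,
\end{equation}
the minimum being attained.

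\subsection{Two properties of a single layer}

The first lemma will serve for the upper bound and the second one for the lower bound.

\begin{lem}\label{lem:slope}
There is a random variable $\rho>0$, with $\P(\rho\leqslant t)\leqslant Ct$ for $0<t\leqslant1$, such that almost surely
\begin{equation}\label{eq:slope}
|\Delta(x)-\Delta(0)|\leqslant\frac{\|x\|}{\rho}\qquad\text{for all }x\in\R^D.
\end{equation}
\end{lem}

\begin{proof}
Let $R_1<R_2$ be the two smallest norms of points of $\X$, let $c$ be the nucleus of norm $R_1$, and put $\rho=(R_2-R_1)/2$. By the triangle inequality, $B_\rho(0)\subset\Cell_c$ and $\|c-c'\|\geqslant2\rho$ for every other nucleus $c'$. On $B_\rho(0)$, formula \eqref{eq:min} thus expresses $\Delta$ as a minimum of $\rho^{-1}$-Lipschitz functions, which gives \eqref{eq:slope}. Outside this ball, \eqref{eq:slope} holds because $0\leqslant\Delta\leqslant1$.

Given $R_1$, the nuclei of norm greater than $R_1$ form a Poisson process of unit intensity on $\{\|z\|>R_1\}$. The event $\{\rho\leqslant t\}$ requires one of them to have norm at most $R_1+2t$. Hence, for $t\leqslant1$,
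\[
\P(\rho\leqslant t)\leqslant\kappa_D\,\E\bigl((R_1+2t)^D-R_1^D\bigr)\leqslant2D\kappa_D\,\E\bigl((R_1+2)^{D-1}\bigr)\,t.
\]
The last expectation is finite since $\P(R_1>r)=e^{-\kappa_Dr^D}$.
\end{proof}

\noindent For $t\in\R$ and $v\in\R^D$, we put
\[
\varphi(t,v)=\E\bigl(e^{it(\Delta(v)-\Delta(0))}\bigr).
\]

\begin{lem}\label{lem:fourier}
For every $\eta>0$ there is $K>0$ such that $|\varphi(t,v)|\leqslant\eta$ whenever $|t|\geqslant K$ and $\|v\|\geqslant K$.
\end{lem}

\begin{proof}
Let $N\subset\R$ be a Borel set of measure zero. By \eqref{eq:min}, $\Delta^{-1}(N)$ is covered by the countably many sets $\ell_{c,c'}^{-1}(N)$. These have volume zero because the $\ell_{c,c'}$ are affine and not constant. Stationarity and Fubini's theorem give
\[
\P(\Delta(0)\in N)=\E\bigl(\vol(\Delta^{-1}(N)\cap[0,1]^D)\bigr)=0.
\]
So $\Delta(0)$ has a density, and $\psi(t)=\E(e^{it\Delta(0)})$ tends to $0$ as $|t|\to\infty$ by the Riemann-Lebesgue lemma.

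Now fix $x\in\R^D$ and let $c$ be its nearest nucleus, which is almost surely unique. Let $\Delta^R(x)$ be the minimum in \eqref{eq:min} restricted to $c'\in B_R(x)$, with $\Delta^R(x)=0$ if this ball contains fewer than two nuclei. This variable depends only on $\X\cap B_R(x)$. It equals $\Delta(x)$ as soon as $B_R(x)$ contains a nucleus $c'$ attaining the minimum in \eqref{eq:min}. Therefore
\[
\varepsilon(R)=\P\bigl(\Delta^R(x)\neq\Delta(x)\bigr),
\]
which does not depend on $x$ by stationarity, tends to $0$ as $R\to\infty$. For $R=\|v\|/2$ the balls $B_R(0)$ and $B_R(v)$ are disjoint, so $\Delta^R(0)$ and $\Delta^R(v)$ are independent and
\[
|\varphi(t,v)|\leqslant\bigl|\E\bigl(e^{it\Delta^R(v)}\bigr)\bigr|\,\bigl|\E\bigl(e^{-it\Delta^R(0)}\bigr)\bigr|+4\varepsilon(R)\leqslant|\psi(t)|+6\varepsilon(\|v\|/2).
\]
The right-hand side is at most $\eta$ when both $|t|$ and $\|v\|$ are large enough.
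\end{proof}

\subsection{Oscillations and increments of $F$}

From now on the tessellations play no further role: we only use \eqref{eq:scaling}, the two lemmas, and the fact that $\Delta$ is stationary and continuous with values in $[0,1]$.

\begin{prop}\label{prop:osc}
Let $0<p<h$. Every cube $Q=x+[0,\tau]^D$ satisfies $\E(\osc(F,Q))\leqslant C\tau^p$.
\end{prop}

\begin{proof}
As $p<1$, Lemma \ref{lem:slope} gives
\[
\E(\rho^{-p})=\int_0^\infty\P(\rho<u^{-1/p})\dd u<\infty
\]
and $|\Delta(y)-\Delta(0)|\leqslant\min(1,\|y\|/\rho)\leqslant(\|y\|/\rho)^p$ for all $y$. By \eqref{eq:scaling} and stationarity,
\[
\E(\osc(F,Q))\leqslant\sum_{n=0}^\infty b^{-nh}\,\E\bigl(\osc(\Delta,[0,b^n\tau]^D)\bigr)\leqslant2\,\E(\rho^{-p})\,(\sqrt D\,\tau)^p\sum_{n=0}^\infty b^{-n(h-p)},
\]
and the last series converges.
\end{proof}

\noindent The next proposition is the main step.

\begin{prop}\label{prop:density}
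For all distinct $x,y\in[0,1]^D$, the random variable $F(x)-F(y)$ has a density bounded by $C\|x-y\|^{-h}$.
\end{prop}

\begin{proof}
By \eqref{eq:scaling} and stationarity, the characteristic function of $F(x)-F(y)$ is
\[
\Phi(\xi)=\prod_{n=0}^\infty\varphi\bigl(b^{-nh}\xi,\,b^n(x-y)\bigr),
\]
and all the factors have modulus at most $1$. Choose $K\geqslant\sqrt D$ as in Lemma \ref{lem:fourier} with $\eta=b^{-2h}$. Since $r=\|x-y\|\leqslant K$, there is an integer $m\geqslant0$ such that $K\leqslant b^mr<bK$. Put $T=Kb^{mh}$, so that $T\leqslant Cr^{-h}$.

Suppose $|\xi|\geqslant T$ and let $k\geqslant1$ be the integer for which $Tb^{(k-1)h}\leqslant|\xi|<Tb^{kh}$. Each of the $k$ indices $n=m,\ldots,m+k-1$ satisfies both $b^{-nh}|\xi|\geqslant K$ and $b^nr\geqslant K$. Hence
\[
|\Phi(\xi)|\leqslant\eta^k=b^{-2kh}\leqslant\frac{T^2}{\xi^2}.
\]
Together with $|\Phi|\leqslant1$, this gives $\int_\R|\Phi(\xi)|\dd\xi\leqslant4T$. By Fourier inversion, $F(x)-F(y)$ has a density bounded by $2T/\pi\leqslant Cr^{-h}$.
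\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\noindent We have already seen that $F$ is continuous. Since $\dimhaus(\Gamma)\leqslant\dimbox(\Gamma)$, two inequalities remain to be proved.

\subsection{The box-dimension of $\Gamma$ from above}

Let $0<p<h$ and $k\geqslant1$. Divide $[0,1]^D$ into $2^{kD}$ closed cubes $Q$ of side $2^{-k}$. Stacking cubes above each $Q$, we cover $\Gamma$ by at most
\[
\mathcal N_k=\sum_Q\bigl(1+2^k\osc(F,Q)\bigr)
\]
cubes of $\R^{D+1}$ of side $2^{-k}$. By Proposition \ref{prop:osc}, $\E(\mathcal N_k)\leqslant C2^{k(D+1-p)}$. The series $\sum_kk^{-2}2^{-k(D+1-p)}\mathcal N_k$ therefore has finite expectation, so its terms are almost surely bounded. It follows that
\[
\dimbox(\Gamma)\leqslant\limsup_{k\to\infty}\frac{\log\mathcal N_k}{k\log2}\leqslant D+1-p
\]
almost surely. Letting $p$ increase to $h$ along a sequence, we obtain $\dimbox(\Gamma)\leqslant D+1-h$ almost surely.

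\subsection{The Hausdorff dimension of $\Gamma$ from below}

The graph projects onto $[0,1]^D$, so $\dimhaus(\Gamma)\geqslant D$. This settles the case $h=1$. For $h<1$ we use the energy criterion (Theorem 4.13 in \cite{falconer}): a compact set carrying a probability measure $\mu$ with
\[
I_s(\mu)=\iint\|z-z'\|^{-s}\dd\mu(z)\dd\mu(z')<\infty
\]
has Hausdorff dimension at least $s$.

\pass Let $1<s<D+1-h$ and let $\mu$ be the image of the Lebesgue measure of $[0,1]^D$ under $x\mapsto(x,F(x))$. For $x,y\in[0,1]^D$ at distance $r>0$, Proposition \ref{prop:density} gives
\[
\E\Bigl(\bigl(r^2+|F(x)-F(y)|^2\bigr)^{-\frac s2}\Bigr)\leqslant Cr^{-h}\int_\R(r^2+u^2)^{-\frac s2}\dd u=Cr^{1-s-h}\int_\R(1+w^2)^{-\frac s2}\dd w.
\]
The last integral is finite because $s>1$. By Fubini's theorem,
\[
\E(I_s(\mu))\leqslant C\iint_{[0,1]^D\times[0,1]^D}\|x-y\|^{1-s-h}\dd x\dd y,
\]
which is finite because $s+h-1<D$. Hence $\dimhaus(\Gamma)\geqslant s$ almost surely. Letting $s$ increase to $D+1-h$ along a sequence completes the proof of Theorem \ref{theo:main}. \hfill$\square$

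\section{A related model}\label{sec:related}

\noindent Isotropy was never used above, and this allows us to treat the cubic model of Section 3.2 in \cite{CD}. Let $U$ be uniform in $[0,1]^D$. Given $U$, pick independently a uniform nucleus in each cube $U+j+[0,1]^D$, $j\in\Z^D$. In this section, $\Delta$ denotes the function defined by \eqref{eq:pyramid} with these cubes as cells. For $b>1$ and $0<h\leqslant1$, define $F$ by \eqref{eq:scaling} and let $\Gamma$ be its graph over $[0,1]^D$. The dyadic meshes correspond to $b=2$, and $h$ plays the role of $\alpha/\beta$. Proposition 3.2 in \cite{CD} states the dimension formula for $D=1$, and only the upper bound for $D\geqslant2$.

\begin{prop}
In the cubic model, for every $D\geqslant1$, we have almost surely
\[
\dimbox(\Gamma)=\dimhaus(\Gamma)=D+1-h.
\]
\end{prop}

\begin{proof}
The field $\Delta$ is stationary and continuous with values in $[0,1]$, so it is enough to check the conclusions of Lemmas \ref{lem:slope} and \ref{lem:fourier}. Write $-w+[0,1]^D$ for the cube containing the origin and $-w+c$ for its nucleus. Then $w$ and $c$ are uniform in $(0,1)^D$, $w$ is a function of $U$, and $c$ is independent of $U$.

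Let $\rho=\min_i\min(w_i,1-w_i)$, so that $\P(\rho\leqslant t)\leqslant2Dt$. For a unit vector $u$, the function $g(t)=\Delta(tu)$ is concave on $[-\rho,\rho]$ with values in $[0,1]$. Thus, for $0<t\leqslant\rho$,
\[
-\frac1\rho\leqslant\frac{g(\rho)-g(0)}{\rho}\leqslant\frac{g(t)-g(0)}{t}\leqslant\frac{g(0)-g(-\rho)}{\rho}\leqslant\frac1\rho.
\]
This proves \eqref{eq:slope}, the case $\|x\|>\rho$ being trivial.

If $\|v\|>\sqrt D$, the points $0$ and $v$ lie in different cubes. The variables $\Delta(0)$ and $\Delta(v)$ are then independent given $U$, whence
\begin{equation}\label{eq:cubes}
|\varphi(t,v)|\leqslant\E\Bigl(\bigl|\E\bigl(e^{-it\Delta(0)}\,\big|\,U\bigr)\bigr|\Bigr).
\end{equation}
The argument which led to \eqref{eq:min} now gives
\[
\Delta(0)=\min_{1\leqslant i\leqslant D}\min\Bigl(\frac{w_i}{c_i},\frac{1-w_i}{1-c_i}\Bigr).
\]
Given $U$, each of these $2D$ ratios has a density, and so does their minimum. By the Riemann-Lebesgue lemma and dominated convergence, the right-hand side of \eqref{eq:cubes}, which does not depend on $v$, tends to $0$ as $|t|\to\infty$.
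\end{proof}

\end{document}
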